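\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\la}{\lambda}
\newcommand{\T}{\otimes}
\newcommand{\V}{\EuScript V}
\newcommand{\tV}{\widetilde{\EuScript V}}
\newcommand{\cA}{\EuScript A}
\newcommand{\bu}{{\bf u}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Classical freeness and the Verlinde rule]
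{Classical freeness and the Verlinde rule at coinciding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gaberdiel-Goddard spaces of a regular, classically free
vertex operator algebra have the dimension predicted by the fusion rules,
for any number of points and any coincidences among them. We also obtain an
identity for the graded characters of these spaces and show that it is
equivalent to classical freeness. The proofs use a Rees algebra in which the
Planck constant is replaced by a central field.
\end{abstract}

\maketitle

\section*{Introduction}
Let $M$ be a module over a vertex operator algebra $\V$, and let
$\bu=(u_1,\dots,u_n)$ be a tuple of points of $\mathbb{CP}^1\setminus\{0\}$.
The Gaberdiel-Goddard space $A_\bu(M)$ is a quotient of $M$. Its dual consists
of the systems of correlation functions with highest weight states at the points $u_j$
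(see \cite{GabGod}, \cite{N}, \cite{GN}). For $M=\V$, two distinct points give
Zhu's algebra $A(\V)$ of \cite{Z}, and two equal points give the $C_2$-algebra $R_\V$.

For a regular $\V$ and distinct points, the dimension of $A_\bu(M)$ is given by the fusion rules.
When points merge the dimension may jump, as it does for $E_8$ at level one \cite{GG}.
In \cite{F1} E.~Feigin described the spaces $A_\bu(M)$ for affine Kac-Moody algebras
as spaces of coinvariants. He singled out their behavior at coinciding points as a central problem
and asked whether jumps are absent for all classical Lie algebras.

Absence of jumps for any number of points was established for the $(2,2r+1)$ Virasoro models in \cite{FF}
and for $\msl_2$ in \cite{FKLMM}, \cite{F1}. For two points and the vacuum module it
was proved for $\msl_N$ in \cite{FFL} and for $\msp_{2N}$ in \cite{FL}.
These proofs depend on the particular algebra. Recently Song and Zeng \cite{SZ} proved that
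$R_\V\simeq\mathrm{gr}\, A(\V)$ whenever $\V$ is \emph{classically free} in the sense of \cite{EH},
that is, whenever the graded algebra of $\V$ is the full arc algebra $J_\infty R_\V$.
Their theorem also concerns two points and the vacuum module.

We show that classical freeness rules out all jumps. Let $L_\la$ be the
irreducible modules of a regular vertex operator algebra, $L'_\la$ their contragredients,
$V_\la\subset L_\la$ the top components and $N^\la_{\mu_1,\dots,\mu_n}$ the fusion coefficients.

\begin{thm}\label{A}
Let $\V$ be regular and classically free. Then for all $\la$, all $n\ge 1$ and all
tuples $\bu=(u_1,\dots,u_n)$, with arbitrary coincidences,
\begin{equation}\label{rule}
\dim A_\bu(L'_\la)=\sum_{\mu_1,\dots,\mu_n}N^\la_{\mu_1,\dots,\mu_n}
\dim V_{\mu_1}\cdots\dim V_{\mu_n}.
\end{equation}
\end{thm}

For the simple affine algebra $\V_k(\g)$, $k\in\Z_{>0}$, classical freeness is the description of the
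PBW graded vacuum module proposed in \cite{F2}. So the question of \cite{F1} has a positive answer
whenever the conjecture of \cite{F2} holds:

\begin{cor}\label{B}
Assume that $\V_k(\g)$ is classically free. Then for every integrable level $k$ highest weight $\la$ and every $\bu$
there is an isomorphism of $\g$-modules
\[
A_\bu(L_\la)\simeq\bigoplus_{\mu_1,\dots,\mu_n}
N^\la_{\mu_1,\dots,\mu_n}V_{\mu_1}\T\dots\T V_{\mu_n}.
\]
The assumption holds for $\g=\msp_{2N}$ and all $k$ by \cite{LS}, and for $\g=\msl_N$, $k=1$ by \cite{Ka}.
\end{cor}

If all the points are at infinity, the space $A_n(M)=A_{(\infty,\dots,\infty)}(M)$ is graded.
Our second theorem expresses the characters of these spaces, for all $n$, through the
two-variable Hilbert series $\chi(q,v)$ of $J_\infty R_\V$ (see \eqref{chi}). It also provides a
converse to Theorem \ref{A} at the level of characters.

\begin{thm}\label{C}
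Let $\V$ be regular and let $n\ge 1$. Then, coefficientwise,
\begin{equation}\label{char}
\sum_\la \ch_q L_\la\cdot \ch_{q^{-1}}A_n(L'_\la)\le\chi(q,q^{-n}).
\end{equation}
Equality holds if and only if $\V$ is classically free.
\end{thm}

The proofs rest on one construction. The usual Rees algebra of $\V$ multiplies a field
of weight $d$ by $\hbar^d$. We multiply it by $\phi(z)^d$, where $\phi(z)=\sum_{j\ge0}\phi_jz^j$ is a central
field. The result is a vertex algebra $\tV$ over $\C[\phi_0,\phi_1,\dots]$.
Its fiber at $\phi(z)=1$ is $\V$, and its fiber at $\phi(z)=0$ is a quotient of $J_\infty R_\V$.
Its fibers near $\phi(z)=z^n$ are $\V$-modules whose multiplicity spaces are the Gaberdiel-Goddard spaces.
Classical freeness forces $\tV$ to be a free module, so all these fibers have the same size.

We do not prove classical freeness of any new algebra. Thus for $\msl_N$ at higher levels
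and for the orthogonal algebras, the question of \cite{F1} is reduced here to the conjecture of \cite{F2}
and is not settled.

The plan is the following.\\
Section $1$ fixes the notation.\\
Section $2$ constructs $\tV$, describes its fibers and proves the freeness theorem.\\
Section $3$ deduces Theorems \ref{A} and \ref{C}.\\
Section $4$ contains the proof of Corollary \ref{B}, examples and open questions.

\section{Vertex operator algebras and arc algebras}
Our references for the standard facts are \cite{FHL}, \cite{L1} and \cite{DLM}.

\subsection{Vertex operator algebras and modules}
Throughout, $\V=\bigoplus_{d\ge0}\V(d)$ is a vertex operator algebra with $\V(0)=\C|0\ket$ and $\dim\V(d)<\infty$.
We write $|a|=d$ for $a\in\V(d)$; formulas containing $|a|$ refer to homogeneous $a$.
We put $Y(a,z)=\sum_m a_{(m)}z^{-m-1}$. The Virasoro modes are denoted by $T_m$, and $T=T_{-1}$.

A \emph{module} over a vertex algebra means a weak module. This is a space $M$ with fields
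$Y(x,z):M\to M((z))$, linear in $x$, such that $Y(|0\ket,z)=\mathrm{Id}$ and, for all $x,y$ and large $N$,
\begin{equation}\label{mod}
\begin{gathered}
(z-w)^N[Y(x,z),Y(y,w)]=0,\\
t^N\,Y(Y(x,t)y,w)=\bigl((z-w)^NY(x,z)Y(y,w)\bigr)\big|_{z=w+t}.
\end{gathered}
\end{equation}
In every module one has
\begin{equation}\label{ass}
(x_{(m)}y)_{(l)}=\sum_{j\ge0}(-1)^j\binom mj
\bigl(x_{(m-j)}y_{(l+j)}-(-1)^my_{(m+l-j)}x_{(j)}\bigr).
\end{equation}

A $\V$-module $M$ is \emph{ordinary} if $T_0$ is diagonalizable, with finite-dimensional eigenspaces and
spectrum bounded below. For a space graded by $T_0$ we write $\ch_q$ for the trace of $q^{T_0}$.
The contragredient $M'$ of an ordinary module is its graded dual, with the action
\begin{equation}\label{contr}
\bra Y(a,z)\eta,v\ket=\bra\eta,Y(e^{zT_1}(-z^{-2})^{T_0}a,z^{-1})v\ket .
\end{equation}
The modes of the fields also act on the completion $\ov M=(M')^*$. The identities above
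remain valid on $\ov M$ after pairing with a vector of $M'$.

The algebra $\V$ is \emph{regular} if every module is a direct sum of irreducible ordinary modules.
This is equivalent to being rational and $C_2$-cofinite \cite{ABD}. A regular algebra has finitely many
irreducible modules $L_\la$. The top component $V_\la$ of $L_\la$ is the set of vectors killed by all $a_{(m)}$ with $m\ge|a|$.

Let $p_1,\dots,p_n\in\C$ be distinct, let $M_1,\dots,M_n$ be modules and let $M$ be an ordinary module.
A \emph{conformal block} is a linear map $\Xi:M_1\T\dots\T M_n\to\ov M$ with the following property.
For all $a\in\V$, $v_j\in M_j$ and $v'\in M'$, the series
\begin{equation}\label{block}
\bra v',Y(a,w)\Xi(v_1,\dots,v_n)\ket,\qquad
\bra v',\Xi(\dots,Y(a,w-p_j)v_j,\dots)\ket
\end{equation}
are the expansions at $\infty$ and at the points $p_j$ of a single rational function of $w$ having no other poles.
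For regular $\V$, the fusion coefficient $N^\la_{\mu_1,\dots,\mu_n}$ is the dimension of the space of blocks for
$M_j=L_{\mu_j}$ and $M=L_\la$. It does not depend on the points \cite{NT}.

\subsection{Classical freeness}
The $C_2$-algebra $R_\V=\V/\mathrm{span}\{a_{(-2)}b\}$ is a graded commutative algebra with the product $a_{(-1)}b$.
Its arc algebra $J=J_\infty R_\V$ is the commutative algebra with a derivation $T$ that is freely generated by the algebra $R_\V$.
We give $T^ja$ the \emph{weight} $|a|+j$ and the \emph{degree} $|a|$. The component $J(d)$ of weight $d$ is
finite-dimensional. Let $J(d,p)\subset J(d)$ be the part of degree $p$, and set
\begin{equation}\label{chi}
\chi(q,v)=\sum_{d,p}\dim J(d,p)\,q^dv^p .
\end{equation}
By \cite{L3}, there is a weight-preserving surjection of $J$ onto the graded algebra of $\V$ for Li's filtration.
Hence $\dim J(d)\ge\dim\V(d)$. The algebra $\V$ is \emph{classically free} if this surjection is an isomorphism, that is, if
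\begin{equation}\label{cf}
\dim J(d)=\dim\V(d)\quad\text{for all }d.
\end{equation}

\subsection{Gaberdiel-Goddard spaces}
As in \cite{F1}, we use a M\"obius transformation fixing $0$ to arrange that $u_1=\infty$. Then
$P(z)=\prod_{j=1}^n(z-u_j^{-1})$ is a monic polynomial divisible by $z$. The subspace $O_\bu(M)\subset M$ is spanned by the
coefficients of the positive powers of $z$ in the series
\begin{equation}\label{O}
\bigl(z^2P(z^{-1})\bigr)^{|a|}\,Y(a,z)v,\qquad a\in\V,\ v\in M,
\end{equation}
and $A_\bu(M)=M/O_\bu(M)$.

We need this definition in families. Let $S$ be a commutative $\C$-algebra and let $P\in zS[z]$ be monic.
Let $O_P(M)\subset M\T S$ be the $S$-span of the same coefficients, and put $A_P(M)=(M\T S)/O_P(M)$.
The formation of $A_P(M)$ commutes with base change. For $S=\C$ and $P=z^n$ we get $A_n(M)$.

\section{The Rees algebra and its fibers}
In this section $\V$ need not be regular.

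Let $\Phi=\C[\phi_0,\phi_1,\dots]$ be the commutative vertex algebra with $T\phi_j=(j+1)\phi_{j+1}$.
Thus $Y(\phi_0,z)$ is multiplication by $\phi(z)=\sum_{j\ge0}\phi_jz^j$. Let $\Phi_+$ be the ideal generated by all the $\phi_j$.

\begin{dfn}
For $a\in\V$ put $\tilde a=a\T\phi_0^{|a|}\in\V\T\Phi$. The \emph{Rees algebra} $\tV$ is the vertex subalgebra
of $\V\T\Phi$ generated by $\phi_0$ and all the elements $\tilde a$.
\end{dfn}

The algebra $\tV$ is a $\Phi$-submodule of $\V\T\Phi$, and multiplication by $\Phi$ commutes with the modes of all fields.
Every element of $\V\T\Phi$ lands in $\tV$ after multiplication by a power of $\phi_0$. Hence
\begin{equation}\label{loc}
\tV[\phi_0^{-1}]=\V\T\Phi[\phi_0^{-1}].
\end{equation}
We give $a\T\phi_{j_1}\cdots\phi_{j_p}$ the weight $|a|+j_1+\dots+j_p$ and the degree $p$.
The generators are bihomogeneous, so $\tV$ is bigraded. Both the weight and the degree of $\tilde a$ equal $|a|$.
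The operator $T$ raises the weight by one and preserves the degree.

We start with the fiber at $\phi(z)=0$. The subspace $\Phi_+\tV$ is an ideal, so $\V^{cl}=\tV/\Phi_+\tV$ is a vertex algebra.

\begin{lem}\label{zero}
The vertex algebra $\V^{cl}$ is commutative. The assignment $a\mapsto\tilde a$ induces a surjection $J\to\V^{cl}$
of bigraded differential algebras.
\end{lem}
\begin{proof}
Fix $a,b\in\V$. Let $g_j\in\Phi$ be the coefficient of $s^j$ in $(1+\sum_{i\ge1}\phi_0^{i-1}\phi_is^i)^{|a|}$.
Then $g_0=1$, $g_j\in\Phi_+$ for $j>0$, and $\phi(t)^{|a|}=\sum_j\phi_0^{|a|-j}g_jt^j$. We have
\[
Y(\tilde a,t)\tilde b=Y(a,t)b\T\phi(t)^{|a|}\phi_0^{|b|},\qquad |a_{(m+j)}b|=|a|+|b|-m-j-1.
\]
Taking the coefficient of $t^{-m-1}$, we obtain, in the algebra \eqref{loc},
\[
\tilde a_{(m)}\tilde b=\phi_0^{m+1}\sum_{j\ge0}g_j\,\widetilde{a_{(m+j)}b}.
\]
For $m\ge0$ the right hand side is in $\Phi_+\tV$. So the generating fields of $\V^{cl}$ commute, and
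$\V^{cl}$ is a commutative algebra with the product $x_{(-1)}y$ and the derivation $T$.
The case $m=-1$ gives $\tilde a_{(-1)}\tilde b=\widetilde{a_{(-1)}b}$ in $\V^{cl}$.
The case $m=-2$, multiplied by $\phi_0$, gives
\[
\widetilde{a_{(-2)}b}=\phi_0\,\tilde a_{(-2)}\tilde b-\sum_{j>0}g_j\,\widetilde{a_{(j-2)}b}\in\Phi_+\tV.
\]
Thus $a\mapsto\tilde a$ defines an algebra homomorphism $R_\V\to\V^{cl}$. It extends to $J$ by the universal property of the arc algebra.
The extension is surjective because its image is a vertex subalgebra containing the generators.
\end{proof}

We fix a bihomogeneous basis $\{e_i\}$ of $J$. For each $i$ we choose $x_i\in\tV$, of the same weight and degree as $e_i$,
that lifts the image of $e_i$ in $\V^{cl}$.

\begin{lem}\label{span}
The elements $x_i$ span $\tV$ over $\Phi$. If the classes of $a^1,a^2,\ldots\in\V$ generate $R_\V$,
then $\phi_0,\tilde a^1,\tilde a^2,\dots$ generate the vertex algebra $\tV$.
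\end{lem}
\begin{proof}
In both cases the subspace in question is a graded $\Phi$-submodule that maps onto $\V^{cl}$, by Lemma \ref{zero}.
Induction on the degree shows that it equals $\tV$.
\end{proof}

We now turn to the other fibers. Let $S$ be a finite-dimensional commutative $\C$-algebra, and let $P\in S[z]$ be invertible in $S((z))$.
By a module \emph{over $S$} we mean a module with a commuting action of $S$.
For $f\in\Phi$ let $f_P(z)\in S[z]$ be the result of the substitution $\phi_j\mapsto P^{(j)}(z)/j!$. Then
\begin{equation}\label{taylor}
(Tf)_P=\partial_zf_P,\qquad (Y(f,t)g)_P(w)=f_P(w+t)\,g_P(w).
\end{equation}

\begin{lem}\label{modules}
The formula $Y(a\T f,z)=f_P(z)Y(a,z)$ identifies $\V$-modules over $S$ with those $\tV$-modules over $S$ on which
$Y(\phi_0,z)=P(z)$.
\end{lem}
\begin{proof}
By \eqref{mod} and \eqref{taylor}, the formula turns a $\V$-module into a $\V\T\Phi$-module, which we restrict to $\tV$.

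Conversely, consider a $\tV$-module with $Y(\phi_0,z)=P(z)$. Then $Y(\phi_j,z)=P^{(j)}(z)/j!$, and \eqref{ass} with $m=-1$ gives
\begin{equation}\label{lin}
Y(fx,z)=f_P(z)Y(x,z),\qquad f\in\Phi,\ x\in\tV.
\end{equation}
For $x\in\V\T\Phi$ put $Y(x,z)=P(z)^{-r}Y(\phi_0^rx,z)$, where $r$ is large. This does not depend on $r$, and \eqref{lin} now holds for all
$x\in\V\T\Phi$. Given $x,y\in\V\T\Phi$, write \eqref{mod} for $\phi_0^rx,\phi_0^ry\in\tV$. We have
\[
Y(\phi_0^rx,t)\phi_0^ry=\phi(t)^r\phi_0^r\,Y(x,t)y.
\]
So the two identities we get are the identities \eqref{mod} for $x,y$, multiplied by $P(z)^rP(w)^r$ and by $P(w+t)^rP(w)^r$ respectively.
These factors are invertible in $S((z,w))$ and in $S((w))[[t]]$. Hence we have a $\V\T\Phi$-module, which we restrict to $\V$.
The two constructions are mutually inverse.
\end{proof}

Let $\Phi$ act on $S$ by $f\mapsto f_P(0)$, and put
\[
U_P=\tV\T_\Phi S,\qquad 1_P=|0\ket\T1\in U_P.
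\]
This is a $\tV$-module over $S$ on which $Y(\phi_0,z)=P(z)$. By Lemma \ref{modules} it is a $\V$-module.
It is generated by $1_P$ under the actions of $\V$ and $S$.

We call a series \emph{nonsingular} if it contains no negative powers of $z$. For a $\V$-module $M$ over $S$ we set
\[
\Omega_P(M)=\{v\in M:\ P(z)^{|a|}Y(a,z)v\ \text{ is nonsingular for all }a\in\V\}.
\]
The same definition applies to completed modules. The next lemma is a version of Li's argument on vacuum-like vectors \cite{L2}.

\begin{lem}\label{vac}
Let $v$ be a vector in a $\tV$-module or in a completed module. The elements $x\in\tV$ for which $Y(x,z)v$ is nonsingular form a
vertex subalgebra. For $x,y$ in this subalgebra, $(x_{(m)}y)_{(-1)}v=x_{(m)}y_{(-1)}v$.
\end{lem}
\begin{proof}
Assume that $x_{(j)}v=y_{(j)}v=0$ for $j\ge0$, and apply \eqref{ass} to $v$. For $l\ge0$ all the terms vanish. For $l=-1$ only $x_{(m)}y_{(-1)}v$ remains.
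\end{proof}

\begin{prop}\label{univ}
For every $\V$-module $M$ over $S$, evaluation at $1_P$ is an isomorphism
$\Hom_{\V,S}(U_P,M)\simeq\Omega_P(M)$.
\end{prop}
\begin{proof}
The series $Y(\tilde a,z)|0\ket$ is nonsingular, so $1_P\in\Omega_P(U_P)$. Evaluation is injective because $1_P$ generates $U_P$.

Let $v\in\Omega_P(M)$, and regard $M$ as a $\tV$-module. The series $Y(x,z)v$ is nonsingular when $x$ is $\phi_0$ or $\tilde a$.
By Lemma \ref{vac} it is nonsingular for all $x\in\tV$, and $x\mapsto x_{(-1)}v$ is a homomorphism of $\tV$-modules.
By \eqref{lin}, $(fx)_{(-1)}v=f_P(0)\,x_{(-1)}v$. We thus get an $S$-linear homomorphism $U_P\to M$ that sends $1_P$ to $v$.
It commutes with $\V$ by Lemma \ref{modules}.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{free}
Fix $n\ge0$. The following conditions are equivalent:
\begin{enumerate}
\item $\V$ is classically free;
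\item the elements $x_i$ form a basis of $\tV$ over $\Phi$;
\item the images of the $x_i$ in $U_{z^n}$ are linearly independent.
\end{enumerate}
If they hold, then $U_P$ is a free $S$-module for all $S$ and $P$ as above.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\sigma:\tV\to\V$ be the specialization $\phi_0\mapsto1$, $\phi_j\mapsto0$ for $j>0$.
It preserves the weight, and $\sigma(\tilde a)=a$. By Lemma \ref{span}, the vectors $\sigma(x_i)$ with $e_i\in J(d)$ span $\V(d)$.
By \eqref{cf} their number is $\dim\V(d)$. So the $\sigma(x_i)$ form a basis of $\V$.

Take finitely many of the $x_i$ and consider the matrix of their coordinates in the free $\Phi$-module $\V\T\Phi$.
Some maximal minor of this matrix is nonzero after the specialization, so it is a nonzero element of the domain $\Phi$.
Hence the $x_i$ are linearly independent over $\Phi$. They span $\tV$ by Lemma \ref{span}.

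Condition $(2)$ implies $(3)$ and the last assertion by base change.

$(3)\Rightarrow(1)$. Let $K$ be the kernel of the surjection $F=\bigoplus_i\Phi e_i\to\tV$, $e_i\mapsto x_i$.
Choose a preimage $De_i\in F$ of $Tx_i$, and extend $D$ to $F$ by $D(fe_i)=(Tf)e_i+fDe_i$. Then $D$ lifts $T$, so $DK\subset K$.

For $k\in F$ let $k(w)\in\bigoplus_i\C[w]e_i$ be obtained by applying $f\mapsto f_{z^n}(w)$ to the coefficients. By \eqref{taylor},
\[
(Dk)(w)=\partial_wk(w)+H\,k(w),
\]
where $H$ is the $\C[w]$-linear operator $e_i\mapsto(De_i)(w)$. Condition $(3)$ says that $k(0)=0$ for all $k\in K$.
Suppose that $w^l$ divides $k(w)$ for all $k\in K$, where $l\ge1$. The displayed formula shows that $w^l$ divides $\partial_wk(w)$,
and so $w^{l+1}$ divides $k(w)$. Therefore $k(w)=0$ for all $k\in K$.

Taking $w=1$, we see that the $x_i$ give a basis of the fiber of $\tV$ at the point $f\mapsto f_{z^n}(1)$.
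At this point $\phi_0=1$. By \eqref{loc} the fiber is $\V$, and the projection to it sends $a\T f$ to $f_{z^n}(1)a$.
This projection does not increase the weight. Hence
$\sum_{d\le d_0}\dim J(d)\le\sum_{d\le d_0}\dim\V(d)$ for all $d_0$.
Since $\dim J(d)\ge\dim\V(d)$, we obtain \eqref{cf}.
\end{proof}

\section{Coinvariants}
We first relate the spaces $A_P$ and $\Omega_P$. Let $S$ be a finite-dimensional commutative $\C$-algebra, let $P\in zS[z]$ be monic, and let $M$ be an ordinary module.

\begin{lem}\label{dual}
For every finite-dimensional $S$-module $E$,
\[
\Hom_S(A_P(M),E)=\Omega_P(\ov{M'}\T E)\subset\Hom_\C(M,E).
\]
\end{lem}
\begin{proof}
For $\eta\in\Hom_\C(M,E)$ and $v\in M$ put
\[
G_a(z)=\bigl(z^{-2}P(z)\bigr)^{|a|}\bra\eta,Y(a,z^{-1})v\ket .
\]
By \eqref{O}, the $S$-linear extension of $\eta$ kills $O_P(M)$ if and only if $G_a(z)$ is nonsingular for all $a$ and $v$.
Formula \eqref{contr} gives
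\begin{equation}\label{tri}
P(z)^{|a|}\bra Y(a,z)\eta,v\ket=(-1)^{|a|}\sum_{j\ge0}\frac{(P(z)/z)^j}{j!}\,G_{T_1^ja}(z).
\end{equation}
Since $P(z)/z$ is a polynomial, induction on $|a|$ shows that all the left hand sides are nonsingular exactly when all the $G_a(z)$ are.
\end{proof}

\begin{cor}\label{gen}
Let $S=\C$. Assume that $T_1a^i=0$ and that the classes of $a^1,a^2,\dots$ generate $R_\V$.
Then the vectors $a=a^i$ in \eqref{O} suffice to span $O_P(M)$.
\end{cor}
\begin{proof}
Let $\eta\in M^*$ kill the subspace obtained from the $a^i$. By \eqref{tri}, the series $Y(\tilde a^i,z)\eta$ are nonsingular.
By Lemmas \ref{span} and \ref{vac}, $\eta\in\Omega_P(\ov{M'})$. So $\eta$ kills $O_P(M)$.
\end{proof}

For $\V_k(\g)$ this is the description of $O_\bu(M)$ obtained in \cite{F1}.

In the rest of this section $\V$ is regular. The module $U_P$ is finitely generated, so it is a finite direct sum of irreducible modules.
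By Proposition \ref{univ}, the spaces $\Omega_{z^n}(L_\la)$ are finite-dimensional and
\begin{equation}\label{dec}
U_{z^n}\simeq\bigoplus_\la L_\la\T\Omega_{z^n}(L_\la)^*.
\end{equation}
Under this isomorphism $1_{z^n}$ goes to the sum of the canonical elements of the spaces $\Omega_{z^n}(L_\la)\T\Omega_{z^n}(L_\la)^*$.
By Lemma \ref{dual}, $\Omega_{z^n}(L_\la)$ is the graded dual of $A_n(L'_\la)$. In particular, $A_n(L'_\la)$ is finite-dimensional.
For $n=1$ we have $\Omega_z(L_\la)=V_\la$.

The next proposition is essentially known (see \cite{N}, \cite{NT}, and \cite{F1} for affine algebras).
We include a proof, since it is short in our setting.

\begin{prop}\label{distinct}
Formula \eqref{rule} holds if the points $u_j$ are pairwise distinct.
\end{prop}
\begin{proof}
Put $p_j=u_j^{-1}$, $P(z)=\prod_j(z-p_j)$ and $P_j(z)=P(p_j+z)$. The polynomial $P_j$ is the product of $z$ and a unit of $\C[[z]]$,
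so $\Omega_{P_j}=\Omega_z$. Hence $U_{P_j}\simeq U_z\simeq\bigoplus_\mu L_\mu\T V_\mu^*$.
The right hand side of \eqref{rule} is therefore the dimension of the space of conformal blocks
$\Xi:U_{P_1}\T\dots\T U_{P_n}\to\ov{L_\la}$. By Lemma \ref{dual}, it suffices to prove that
\[
\Xi\mapsto\Xi(1_{P_1},\dots,1_{P_n})
\]
identifies this space with $\Omega_P(\ov{L_\la})$.

For $v_j=1_{P_j}$, the rational function in \eqref{block} becomes a polynomial after multiplication by $P(w)^{|a|}$.
So our map takes values in $\Omega_P(\ov{L_\la})$. If $\Xi(v_1,\dots,v_n)=0$, then the rational function in \eqref{block} is zero, and
$\Xi(\dots,a_{(m)}v_j,\dots)=0$ for all $a,m,j$. Since $1_{P_j}$ generates $U_{P_j}$, our map is injective.

Now let $\eta\in\Omega_P(\ov{L_\la})$, and let $\tV$ act on $L_\la$ as in Lemma \ref{modules}.
By Lemma \ref{vac}, the series $Y(y,z)\eta$ is nonsingular for all $y\in\tV$. For $v'\in L'_\la$ and $y_1,\dots,y_r\in\tV$ consider
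\[
\bra v',Y(y_1,z_1)\cdots Y(y_r,z_r)\eta\ket .
\]
After multiplication by a high power of $\prod_{i<j}(z_i-z_j)$, the fields can be permuted.
Moving a field next to $v'$ shows that the powers of its variable are bounded above.
Moving it next to $\eta$ shows that they are nonnegative. So the product is a polynomial, and our series is the expansion
of a rational function $\Psi_{y_1,\dots,y_r}(z_1,\dots,z_r)$ with poles only on the diagonals. Define
\[
\bra v',\Xi(y_1,\dots,y_n)\ket=\Psi_{y_1,\dots,y_n}(p_1,\dots,p_n).
\]
Replacing $y_j$ by $fy_j$, $f\in\Phi$, multiplies this number by $f_P(p_j)=f_{P_j}(0)$. So $\Xi$ descends to $U_{P_1}\T\dots\T U_{P_n}$.
By \eqref{mod}, the rational function
\[
P(w)^{-|a|}\,\Psi_{\tilde a,y_1,\dots,y_n}(w,p_1,\dots,p_n)
\]
has the expansions \eqref{block}. Thus $\Xi$ is a conformal block, and it is mapped to $\eta$.
\end{proof}

We now let the points move. Put $B=\C[c_1,\dots,c_{n-1}]$, $\fm=(c_1,\dots,c_{n-1})$ and
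\[
P(z)=z^n+c_1z^{n-1}+\dots+c_{n-1}z,\qquad \cA_\la=A_P(L'_\la).
\]
The fibers of the $B$-module $\cA_\la$ are exactly the spaces $A_\bu(L'_\la)$.
Grade $L'_\la\T B$ by using $T_0$ on the first factor and $\deg c_i=i$ on the second.
For homogeneous $a$ and $v$, the coefficients of \eqref{O} are homogeneous. So $\cA_\la$ is a graded $B$-module whose degrees are bounded below.
It is finitely generated, because $\cA_\la/\fm\cA_\la=A_n(L'_\la)$ is finite-dimensional.

\begin{prop}\label{mult}
Let $S=B/\fm^l$, $l\ge1$, and regard $P$ as an element of $S[z]$. Then there is an isomorphism of $\V$-modules over $S$
\[
U_P\simeq\bigoplus_\la L_\la\T(\cA_\la/\fm^l\cA_\la).
\]
\end{prop}
\begin{proof}
The $c_i$ are nilpotent in $S$, so $P$ is invertible in $S((z))$. Write $U_P=\bigoplus_\la L_\la\T C_\la$, where
$C_\la=\Hom_\V(L_\la,U_P)$ is a finite-dimensional $S$-module.

The space $\cA_\la/\fm^l\cA_\la$ is graded and finite-dimensional. Hence all but finitely many graded components of $L'_\la$ map to zero in it.
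So for a finite-dimensional $S$-module $E$, the space in Lemma \ref{dual} lies in the uncompleted module $L_\la\T E$.
Using Proposition \ref{univ} and Schur's lemma, we get
\begin{align*}
\Hom_S(\cA_\la/\fm^l\cA_\la,E)&=\Omega_P(L_\la\T E)\\
&=\Hom_{\V,S}(U_P,L_\la\T E)=\Hom_S(C_\la,E).
\end{align*}
These identifications are natural in $E$. Therefore $C_\la\simeq\cA_\la/\fm^l\cA_\la$.
\end{proof}

\begin{thm}\label{flat}
If $\V$ is regular and classically free, then each $\cA_\la$ is a free $B$-module.
\end{thm}
\begin{proof}
Let $S=B/\fm^l$. By Theorem \ref{free}, $U_P$ is free over $S$. By Proposition \ref{mult}, the $S$-module $\cA_\la/\fm^l\cA_\la$
is a direct summand of $U_P$. It is therefore projective, and hence free because $S$ is local. Its rank is $r=\dim A_n(L'_\la)$.

Homogeneous lifts of a basis of $A_n(L'_\la)$ give a surjection $B^r\to\cA_\la$. Modulo $\fm^l$ it is a surjection of
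free $S$-modules of rank $r$, so it is an isomorphism. Its kernel thus lies in $\bigcap_l\fm^lB^r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{flat}, $\dim A_\bu(L'_\la)$ does not depend on $\bu$. Its value is given by Proposition \ref{distinct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Give an element of $\tV$ of weight $d$ and degree $p$ the grade $d-np$. Then $\phi_j$ has grade $j-n$, so the relations
$\phi_j=\delta_{j,n}$ are homogeneous and the grading descends to $U_{z^n}$. The vector $1_{z^n}$ has grade $0$.
On $U_{z^n}$ we have $a_{(m)}=\tilde a_{(m-n|a|)}$, so $a_{(m)}$ has grade $|a|-m-1$.

These two properties determine the grading, since $1_{z^n}$ is a generator. They also hold for the grading of the right hand side of
\eqref{dec} by the eigenvalue of $T_0$ on $L_\la$ minus the eigenvalue of $T_0$ on $\Omega_{z^n}(L_\la)$.
Hence the left hand side of \eqref{char} is the character of $U_{z^n}$. Its coefficients are finite.

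The right hand side of \eqref{char} counts the elements $x_i$ by grade, and their images span $U_{z^n}$ by Lemma \ref{span}.
This proves the inequality. Equality holds exactly when these images are linearly independent.
By Theorem \ref{free}, this is equivalent to classical freeness.
\end{proof}

\section{Applications and further directions}
We begin with the affine algebras $\V_k(\g)$, $k\in\Z_{>0}$. They are regular by \cite{DLM}.

\begin{proof}[Proof of Corollary \ref{B}]
The zero modes of $\g$ act on the free graded $B$-module $A_P(L_\la)$. The action is $B$-linear and preserves the graded components, which are finite-dimensional.
Each isotypic component is a graded direct summand, so it is free as well. Hence all the fibers $A_\bu(L_\la)$ are
isomorphic as $\g$-modules. For pairwise distinct points the required isomorphism is proved in \cite{F1}.
\end{proof}

The $(2,2r+1)$ Virasoro minimal models are regular \cite{DLM} and classically free \cite{EH}.
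So Theorem \ref{A} applies to them and recovers the absence of jumps found in \cite{FF}.
For the $(2,5)$ model one has $\chi(q,v)=\sum_m v^{2m}q^{m^2+m}/(q)_m$, where $(q)_m=\prod_{i=1}^m(1-q^i)$.
The case $n=1$ of Theorem \ref{C} is then the identity
\[
\sum_{m\ge0}\frac{q^{m^2+m}}{(q)_m}+\sum_{m\ge0}\frac{q^{m^2}}{(q)_m}=\sum_{m\ge0}\frac{q^{m^2-m}}{(q)_m}.
\]
For a general regular classically free algebra, the constant term of the identity for $n=1$ is
$\sum_\la(\dim V_\la)^2=\dim R_\V$, in agreement with \cite{SZ}.

\begin{rem}
Suppose in addition that $\V$ is simple and self-dual. By \eqref{dec}, Theorem \ref{A} says that the
irregular module $U_{z^n}$ is isomorphic to the $n$-th fusion power of $U_z=\bigoplus_\mu L_\mu\T V_\mu^*$.
The factorization theorem \cite{DGT} then extends the result to smooth projective curves of any genus:
inserting $U_{z^n}$ at one point gives coinvariants of the same dimension as inserting $U_z$ at $n$ distinct points.
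\end{rem}

The hypothesis of Theorem \ref{A} cannot be replaced by the two-point condition $\dim R_\V=\dim A(\V)$.
Here is an elementary example. Let $\V$ be the Ising model, that is, the simple Virasoro algebra of central charge $1/2$.
Then $\dim R_\V=\dim A(\V)=3$. There are three irreducible modules $1,\epsilon,\sigma$, each with a one-dimensional top component.
The triples whose fusion contains the vacuum are the permutations of
\[
(1,1,1),\quad(1,\epsilon,\epsilon),\quad(1,\sigma,\sigma),\quad(\epsilon,\sigma,\sigma),
\]
all with multiplicity one. So for $n=3$ and the vacuum module, the right hand side of \eqref{rule} is $10$.

On the other hand, Corollary \ref{gen} gives $A_3(\V)=\V/\sum_{m\ge5}T_{-m}\V$.
For the universal Virasoro algebra, the corresponding quotient has the basis $T_{-4}^iT_{-3}^jT_{-2}^l|0\ket$.
There are $15$ such monomials of weight at most $8$. The algebra $\V$ is the quotient of the universal algebra by the submodule
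generated by a singular vector of weight $6$. The part of this submodule of weight at most $8$ has dimension at most $1+1+2=4$.
Hence $\dim A_3(\V)\ge11$.

We close with two questions. First, is $\V_k(\g)$ classically free for every classical $\g$?
By Corollary \ref{B}, this would answer the question of \cite{F1} completely.
By Theorem \ref{C}, it is equivalent to equality in \eqref{char} for a single value of $n$.
Some restriction on $\g$ is necessary, since $\V_1(E_8)$ is not classically free \cite{SZ}.

Second, the proof of Theorem \ref{A} uses only that $\tV$ is free over $\Phi$.
We do not know whether, conversely, the validity of \eqref{rule} for all $\la$, $n$ and $\bu$ implies this freeness.

\begin{thebibliography}{FKLMM}

\bibitem[ABD]{ABD}
T.~Abe, G.~Buhl, C.~Dong, {\it Rationality, regularity, and $C_2$-cofiniteness},
Trans. Amer. Math. Soc. 356 (2004), 3391--3402.

\bibitem[DGT]{DGT}
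C.~Damiolini, A.~Gibney, N.~Tarasca, {\it On factorization and vector bundles of conformal blocks from vertex algebras},
Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024), 241--292.

\bibitem[DLM]{DLM}
C.~Dong, H.~Li, G.~Mason, {\it Regularity of rational vertex operator algebras},
Adv. Math. 132 (1997), 148--166.

\bibitem[EH]{EH}
J.~van Ekeren, R.~Heluani, {\it Chiral homology of elliptic curves and the Zhu algebra},
Commun. Math. Phys. 386 (2021), 495--550.

\bibitem[F1]{F1}
E.~Feigin, {\it Systems of correlation functions, coinvariants and the Verlinde algebra},
Funct. Anal. Appl. 46 (2012), 41--52.

\bibitem[F2]{F2}
E.~Feigin, {\it The PBW filtration}, Represent. Theory 13 (2009), 165--181.

\bibitem[FF]{FF}
B.~Feigin, E.~Frenkel, {\it Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities},
arXiv:hep-th/9301039.

\bibitem[FFL]{FFL}
B.~Feigin, E.~Feigin, P.~Littelmann, {\it Zhu's algebras, $C_2$-algebras and abelian radicals}, arXiv:0907.3962.

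\bibitem[FHL]{FHL}
I.~Frenkel, Y.-Z.~Huang, J.~Lepowsky, {\it On axiomatic approaches to vertex operator algebras and modules},
Mem. Amer. Math. Soc. 104 (1993), no. 494.

\bibitem[FKLMM]{FKLMM}
B.~Feigin, R.~Kedem, S.~Loktev, T.~Miwa, E.~Mukhin,
{\it Combinatorics of the $\widehat{\msl}_2$ spaces of coinvariants}, Transform. Groups 6 (2001), 25--52.

\bibitem[FL]{FL}
E.~Feigin, P.~Littelmann, {\it Zhu's algebra and the $C_2$-algebra in the symplectic and the orthogonal cases}, arXiv:0911.2957.

\bibitem[GabGod]{GabGod}
M.~R.~Gaberdiel, P.~Goddard, {\it Axiomatic conformal field theory}, Commun. Math. Phys. 209 (2000), 549--594.

\bibitem[GG]{GG}
M.~R.~Gaberdiel, T.~Gannon, {\it Zhu's algebra, the $C_2$ algebra, and twisted modules}, arXiv:0811.3892.

\bibitem[GN]{GN}
M.~R.~Gaberdiel, A.~Neitzke, {\it Rationality, quasirationality and finite W-algebras},
Commun. Math. Phys. 238 (2003), 305--331.

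\bibitem[Ka]{Ka}
S.~Kanade, {\it Classical freeness of $\widehat{\msl}_n$ at level $1$ via combinatorics}, arXiv:2606.19234.

\bibitem[L1]{L1}
H.~Li, {\it Local systems of vertex operators, vertex superalgebras and modules}, J. Pure Appl. Algebra 109 (1996), 143--195.

\bibitem[L2]{L2}
H.~Li, {\it Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.

\bibitem[L3]{L3}
H.~Li, {\it Abelianizing vertex algebras}, Commun. Math. Phys. 259 (2005), 391--411.

\bibitem[LS]{LS}
A.~Linshaw, B.~Song, {\it Cosets of free field algebras via arc spaces}, arXiv:2109.09050.

\bibitem[N]{N}
A.~Neitzke, {\it Zhu's theorem and an algebraic characterization of chiral blocks}, arXiv:hep-th/0005144.

\bibitem[NT]{NT}
K.~Nagatomo, A.~Tsuchiya, {\it Conformal field theories associated to regular chiral vertex operator algebras, I:
theories over the projective line}, Duke Math. J. 128 (2005), 393--471.

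\bibitem[SZ]{SZ}
B.~Song, X.~Zeng, {\it Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra}, arXiv:2606.14407.

\bibitem[Z]{Z}
Y.~Zhu, {\it Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}
\end{document}
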